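# Instanton representation of Plebanski gravity. Normalizable coherent states in the presence of spatial curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ita's gravitational coherent states are eigenstates of the densitized self-dual Weyl curvature which solve a Hamiltonian constraint without spatial curvature. In this paper we extend them to diagonal Bianchi class A models with $\Lambda>0$ and decide when they are normalizable. For types I, II, VII$_0$ and IX, suitably oriented, we construct an exact solution for every pair of complex labels. In the Klein–Gordon inner product, normalizable eigenstates exist only for types VII$_0$ and IX, and there exactly when the real parts of the labels lie in an explicit triangle. These states are overcomplete. For type IX they include the Kodama state, and they tend to oscillator coherent states as $G\hbar\Lambda\to0$.

## 1 Introduction

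A central aim of canonical quantum gravity in the Ashtekar variables [2] is to find states which solve the constraints, have finite physical norm, and describe classical geometries. For $\Lambda\neq0$ the Kodama state [3] solves the constraints formally and describes de Sitter space, but its norm remains under debate [4–6].

Ita [1] proposed a family of coherent states around the Kodama state. They carry two complex labels $(\alpha,\beta)$ per point, the differences of the densitized eigenvalues of the self-dual Weyl curvature. The constraint solved there is, at each point, that of a spatially flat model. The norm is a Gaussian one, taken from the harmonic oscillator.

In this paper we will restore the spatial curvature of a homogeneous slice, described by structure constants $n=(n_1,n_2,n_3)$ with $n_i\in\{0,\pm1\}$, and derive the norm from the constraint. The constraint of [1] is the case $n=0$. We will prove the following for all $\Lambda>0$ and $\hbar>0$.

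1. For every $n$, each square-integrable function of the two anisotropies is the large-volume profile of an exact solution. These solutions form a Hilbert space $H_{Phys}$ under the Klein–Gordon product.
2. The Weyl curvature operators have limits at infinite volume. If no $n_i$ is negative, these limits have an exact eigenstate $\psi_{\alpha,\beta}$ for every $(\alpha,\beta)\in\mathbb C^2$.
3. $H_{Phys}$ contains joint eigenstates only for type IX, $n=(1,1,1)$, and for type VII$_0$, $n=(1,1,0)$ up to permutation. The labels which occur are precisely
$$\text{IX}:\quad \operatorname{Re}(\alpha+\beta)<\tfrac32,\quad \operatorname{Re}(2\alpha-\beta)>-\tfrac32,\quad \operatorname{Re}(2\beta-\alpha)>-\tfrac32; \tag{1}$$
$$\text{VII}_0:\quad \operatorname{Re}(\alpha+\beta)<\tfrac32,\quad \operatorname{Re}\alpha>0,\quad \operatorname{Re}\beta>0. \tag{2}$$
In both cases the eigenstates are overcomplete.
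4. For type IX, $\psi_{0,0}$ is the Kodama state on an explicit contour, which is therefore normalizable.

The closest earlier work is that of Graham and Paternoga [7]. They used the same type IX constraint and found the five-dimensional space of its solutions generated by the Kodama state. They later identified the Chern–Simons invariant of the spin connection as governing the large-volume distribution of that state [8]. A normalizable no-boundary state was found in the biaxial model in [9], and a finite norm at leading semiclassical order in [10]. The normalizability at $\alpha=\beta=0$ is thus anticipated. To our knowledge, the exact two-parameter family in the presence of curvature and the sharp conditions (1) and (2) are new.

We also borrow three known ideas. These are the labelling of solutions by their large-volume profiles, developed as an asymptotic expansion in [11], the relation of the self-dual Weyl tensor at infinity to the Cotton tensor [12], and the Cook–Dollard method of scattering theory [13].

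We proceed from the states to gravity. Section 2 studies a system of coherent states on a plane, and section 3 introduces the gravitational constraint. Section 4 proves the estimate which section 5 uses to map the first system into the second. Section 6 treats the Kodama state, section 7 the physical interpretation, and section 8 the scope of the results.

## 2 Coherent state formalism

Let $\mathfrak b$ be the Euclidean plane $\{b\in\mathbb R^3: b_1+b_2+b_3=0\}$. Its gradient has components $\nabla_i$ with $\nabla_ib_j=\delta_{ij}-\frac13$, and $\Delta=\sum_i\nabla_i^2$. Norms and inner products refer to $L^2(\mathfrak b)$. Fix $h>0$ and define

$$z_i=n_ie^{2b_i},\qquad F=\prod_{\rm cyc}(z_2+z_3-z_1),\qquad Y=\tfrac14F-\tfrac12n_1n_2n_3 . \tag{3}$$

The role of annihilation operators will be played by

$$\Pi_i=h\nabla_i-(\nabla_iY)=e^{Y/h}\,h\nabla_i\,e^{-Y/h}. \tag{4}$$

These commute and sum to zero. By the second form, their joint eigenfunctions, even among distributions, are the multiples of

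$$\phi_s=e^{Y/h+s\cdot b},\qquad \Pi_i\phi_s=hs_i\phi_s,\qquad s\in\mathbb C^3,\quad \textstyle\sum_is_i=0 . \tag{5}$$

We put $\alpha=s_1-s_3$ and $\beta=s_2-s_3$. The overlaps are

$$\langle\phi_s,\phi_{s'}\rangle=Z(\bar s+s'),\qquad Z(\tau)=\int_{\mathfrak b}e^{2Y/h+\tau\cdot b}\,d^2b . \tag{6}$$

### 2.1 Normalizable states

We will show that, up to permutations, $Z(\tau)$ is finite for real $\tau$ only in the following cases:

$$n=(1,1,1):\ \ \min_i\tau_i>-1;\qquad\quad n=(1,1,0):\ \ -1<\tau_3<\min(\tau_1,\tau_2). \tag{7}$$

With $\tau=2\operatorname{Re}s$, these are the conditions (1) and (2).

Suppose first that some $n_i$, say $n_1$, is negative. On the half-strip $b_1\to\infty$, $|b_2-b_3|\le1$ we have $F\sim e^{6b_1}$, so $Z$ diverges. For $n=0$ and $n=(1,0,0)$, $F$ depends at most on $b_1$, and the integral along each line $b_1=\text{const}$ diverges.

For the two remaining cases write $b=(r+q,r-q,-2r)$ and $d=z_1-z_2$. Then

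$$F=(z_1+z_2-z_3)(z_3^2-d^2),\qquad d=2e^{2r}\sinh2q,\qquad \tau\cdot b=-3\tau_3r+(\tau_1-\tau_2)q .$$

For $n=(1,1,0)$ we get $2Y/h=-Ae^{6r}$ with $A=4h^{-1}\cosh2q\,\sinh^22q$. The $r$ integral converges only for $\tau_3<0$, and it then equals $\frac16\Gamma(-\tau_3/2)A^{\tau_3/2}$. The $q$ integral converges at $0$ exactly when $\tau_3>-1$. It converges at infinity exactly when $3\tau_3+|\tau_1-\tau_2|<0$, which is $\tau_3<\min(\tau_1,\tau_2)$.

For $n=(1,1,1)$ it suffices by symmetry to treat the sector $b_1\ge b_2\ge b_3$, that is $0\le q\le3r$. There $e^{2r}\le z_1+z_2-z_3\le2z_1$ and $z_1z_2z_3=1$, so

$$F\le 2z_3/z_2-16e^{6r}q^2\le2-16e^{6r}q^2 . \tag{8}$$

The $q$ integral is therefore at most $Ce^{-3r}$. For $r\ge1$ it is also at least $ce^{-3r}$, since $F$ is bounded below on $0\le q\le e^{-3r}$. The sector thus contributes a finite amount exactly when $\int^\infty e^{-3(1+\tau_3)r}dr$ converges. This proves (7).

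We also record that $F\le2$ whenever no $n_i$ is negative.

### 2.2 Overcompleteness and the oscillator limit

Fix a real $\sigma$ with $\phi_\sigma\in L^2$. If $f$ is orthogonal to $\phi_{\sigma+i\eta}$ for all real $\eta$, then the Fourier transform of $\bar f\phi_\sigma\in L^1$ vanishes, so $f=0$. Since $\phi_s$ is holomorphic in $s$, every nonempty open set of admissible labels spans a dense subspace. For $f\in C_c^\infty$, Fourier inversion gives the norm-convergent expansion

$$f=\int\frac{d^2\eta}{(2\pi)^2}\,\phi_{\sigma+i\eta}\int_{\mathfrak b}e^{-i\eta\cdot b}\,\frac{f}{\phi_\sigma}\,d^2b . \tag{9}$$

Now take $n=(1,1,1)$ and $s=\sigma+i\eta/h$, with $\sigma$ fixed. We claim that, uniformly in $\eta$,

$$\Bigl\|\frac{\phi_s}{\|\phi_s\|}-\Bigl(\frac3{\pi h}\Bigr)^{1/2}e^{-3|b|^2/2h+i\eta\cdot b/h}\Bigr\|\to0\qquad(h\to0). \tag{10}$$

Near the origin $F=1-6|b|^2+O(|b|^3)$. Elsewhere $F<1$, by the inequality of arithmetic and geometric means. In the sector above, $F>0$ forces $z_1\le2z_2$, so (8) gives $\limsup_{|b|\to\infty}F\le0$. Hence $1-F\ge c\min(1,|b|^2)$.

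The region $|b|\ge1$ therefore contributes to $\int e^{(F-1)/2h+2\sigma\cdot b}$ at most $e^{-c(1/h-1)/2}$ times the finite value at $h=1$. On $|b|\le1$ we rescale $b$ by $\sqrt h$ and use dominated convergence. This proves (10).

The Gaussian overlap of [1] also arises at fixed $h$. As in [1], place an independent copy of the system at each of $N$ equal cells of a space $\Sigma$ of unit volume. Give the cell at $x$ the label $N^{-1/2}s(x)$, with $s(x)$ continuous and bounded. For large $N$ all these labels satisfy (1). Permutation symmetry gives $\log Z(\tau)=\log Z(0)+\frac c2\,\tau\cdot\tau+O(|\tau|^3)$ with $c>0$. Summing over cells, the normalized product states obey

$$|\langle s|s'\rangle|^2\to\exp\Bigl(-c\int_\Sigma|s(x)-s'(x)|^2\,d^3x\Bigr)\qquad(N\to\infty). \tag{11}$$

## 3 Transformation into the Ashtekar variables

Let $\omega^i$ be an invariant coframe with $d\omega^1=-n_1\,\omega^2\wedge\omega^3$, and let the spatial metric be $\sum_ix_i^2(\omega^i)^2$. Formulas written for one index hold cyclically. We use units in which $\Lambda=3$ and put $h=8\pi G\hbar\Lambda/3V_0$, where $V_0$ is the coordinate volume. The volume, triad and spin connection are

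$$v=x_1x_2x_3,\quad x_i=v^{1/3}e^{b_i},\quad E_1=x_2x_3,\quad \Gamma_i=\frac{\partial\Phi}{\partial E_i},\quad \Phi=\tfrac12\sum_in_ix_i^2 . \tag{12}$$

Explicitly, $2E_1\Gamma_1=n_2x_2^2+n_3x_3^2-n_1x_1^2$. For a diagonal connection $a_i$, the Chern–Simons function, magnetic field and densitized Weyl curvature are

$$I=a_1a_2a_3-\tfrac12\sum_in_ia_i^2,\qquad B_i=\frac{\partial I}{\partial a_i},\qquad W_i=B_i+E_i . \tag{13}$$

Reversing the orientation, or the chirality of the variables, replaces $n$ by $-n$.

We let $\hat E_i$ act by multiplication and set $\hat a_i=\Gamma_i+h\,\partial/\partial E_i$. The $\hat a_i$ commute, and the Lorentzian reality condition $\hat a_i+\hat a_i^\dagger=2\Gamma_i$ holds for the measure $d^3E$. With the triads ordered to the left, the constraint and the Weyl operators are

$$\hat H=\sum_{\rm cyc}\hat E_2\hat E_3\hat W_1,\qquad \hat\Pi_i=-\hat a_i\hat W_i . \tag{14}$$

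For $n=0$ these are the operators of [1]. Indeed, in the connection representation $\hat E_i=-h\,\partial/\partial a_i$. With $\theta_i=a_i\,\partial/\partial a_i$, the operator $a_1a_2a_3\hat H$ is proportional to $\theta_1\theta_2\theta_3-(3h)^{-1}\sum\theta_2\theta_3\,a_1a_2a_3$. Up to $a\to-a$, this is the hypergeometric constraint of [1]. Also $\hat\Pi_1-\hat\Pi_3=h(\theta_1-\theta_3)$ and $\hat\Pi_2-\hat\Pi_3=h(\theta_2-\theta_3)$, whose eigenvalues define the labels there.

For general $n$, put $\vartheta_i=E_i\,\partial/\partial E_i=\frac12v\partial_v-\nabla_i$. The first-order terms in (14) cancel and $\sum\vartheta_2\vartheta_3\Phi=-\Phi$, so

$$\hat H=h^2\Bigl(\tfrac34(v\partial_v)^2-\tfrac12\Delta\Bigr)+U-h\Phi+3v^2,\qquad U=v\,x\cdot B(\Gamma). \tag{15}$$

Here $\Phi=v^{2/3}\Phi_0$ and $U=v^{4/3}U_0$, with $\Phi_0=\frac12\sum z_i$ and $U_0=\frac14\sum z_i^2-\frac12\sum_{i<j}z_iz_j$. Put $\psi=v^{-1/2}\chi$ and denote $\partial_v$ by a prime. The constraint becomes

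$$P\chi\equiv\chi''-\frac{2}{3v^2}\Delta\chi+\Bigl[\frac4{h^2}+\frac1{4v^2}+\frac{4}{3h^2}\bigl(v^{-2/3}U_0-hv^{-4/3}\Phi_0\bigr)\Bigr]\chi=0 . \tag{16}$$

Its large-volume phase will be $S=2v+U/v$. We write $\partial S/\partial E_i=x_i+k_i$, so that $k_i=\partial(U/v)/\partial E_i$.

We will need three identities. Let $M$ be the Hessian of $I$ at $a=\Gamma$, and let $J=\partial E/\partial x$. Both matrices are symmetric. Then

$$I(\Gamma)=Y,\qquad Jk=B(\Gamma),\qquad x_i(Mk)_i=-\nabla_iY . \tag{17}$$

To see this, note that $\Gamma$ is torsion-free: $Mx=0$. The resulting relation $\det M=0$ reads $\sum n_i\Gamma_i^2=n_1n_2n_3-2\Gamma_1\Gamma_2\Gamma_3$. Since $F=8\Gamma_1\Gamma_2\Gamma_3$, this gives the first identity. Next, $d(U/v)=B\cdot dx+x\cdot M\,d\Gamma=B\cdot dx$, while also $d(U/v)=k\cdot J\,dx$. This gives the second. Finally, differentiating $Mx=0$ yields $J\,d\Gamma=-M\,dx$, so $dY=B\cdot d\Gamma=-k\cdot M\,dx$. This gives the third.

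## 4 Localization in the anisotropies

The potential in (16) grows exponentially with $|b|$ and need not be bounded below, so the large-volume expansion is not uniform. The estimate of this section overcomes this.

Let $\mathcal S$ be the space of smooth solutions of (16) with compactly supported Cauchy data. Suppose that the data of $u\in\mathcal S$ at some $v_0\ge1$ are supported in $|b|\le R$. By finite propagation speed, for $v\geq v_0$ the solution is supported in the cone

$$\mathcal K_R=\{v\ge1,\ |b|\le R+\sqrt{2/3}\,\log v\}.$$

Let $\rho=\exp(\kappa\sqrt{1+|b|^2})$. We will prove that for all $R$ and $\kappa\ge0$ there are $p$ and $C$, independent of $v_0$ and $u$, such that

$$\sup_{v\ge v_0}\bigl(\|\rho u\|+\|\rho u'\|\bigr)\le C[u]_{v_0},\qquad [u]_{v_0}=\sum_{j\le p+1}v_0^{-3j/4}\bigl(\|\nabla^ju(v_0)\|+\|\nabla^ju'(v_0)\|\bigr). \tag{18}$$

Standard energy estimates cover any bounded interval of $v$, so we may take $v$ large. We normalize $[u]_{v_0}=1$.

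### 4.1 The potential inside the cone

Write $P=\partial_v^2+m+L$, where

$$L=-D^2+V,\qquad D=\sqrt{2/3}\,v^{-1}\nabla,\qquad m=\frac4{h^2}+\frac1{4v^2}-v^{-1/2},$$
$$V=v^{-1/2}+\frac4{3h^2}\bigl(v^{-2/3}U_0-hv^{-4/3}\Phi_0\bigr).$$

Order the indices so that $b_1\ge b_2\ge b_3$, and put $d=z_1-z_2$ and $\mu=e^{-b_3}\ge1$. Then $|z_3|\le1$, $|z_2z_3|\le1$, and all $|z_i|\le|d|+\mu$. From $4U_0=d^2+z_3^2-2z_3d-4z_2z_3$ we obtain

$$U_0=\tfrac14d^2+O(1+|d|),\qquad |\nabla U_0|\le C(1+|d|)(|d|+\mu),$$
$$|\nabla^jU_0|\le C_j(|d|+\mu)^2,\qquad |\nabla^j\Phi_0|\le C_j(|d|+\mu).$$

Inside the cone $\mu\le Cv^{2/3}$. Hence, uniformly there for large $v$,

$$V=(1+o(1))\Bigl(v^{-1/2}+\frac{v^{-2/3}d^2}{3h^2}\Bigr),\qquad \tfrac13V\le-vV'\le V . \tag{19}$$

The same bounds give $|DV|\le C(v^{-1}V+v^{-2/3}V^{1/2})$ and $|D^jV|\le C_jv^{-j}(V+v^{2/3})$, and likewise for $vV'$. Since $V\ge\frac12v^{-1/2}$, it follows that

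$$|D^jV|+|D^j(vV')|\le C_j\,v^{-1/6}\,V^{1+j/2}\qquad(j\ge1). \tag{20}$$

### 4.2 Energy estimates

For $w$ supported in the cone define $Q_p(w)=\sum_j\binom pj\int V^{p-j}|D^jw|^2$. Expand $L^p$ and

$$v(L^p)'=\sum_{i=0}^{p-1}L^i(2D^2+vV')L^{p-1-i},$$

and integrate by parts until at most $p$ derivatives act on each of $\bar w$ and $w$. By (20), any term in which a derivative has fallen on a coefficient has the form $\int g\,D^j\bar w\,D^lw$ with $|g|\le Cv^{-1/6}V^{p-(j+l)/2}$. Such a term is $O(v^{-1/6})Q_p$.

For $L^p$ the remaining terms sum to $Q_p$. For $v(L^p)'$ they give $Q_p$ with its $j$th integrand multiplied by $(p-j)vV'/V-2j\le-p/3$. Thus, for large $v$,

$$\langle w,L^pw\rangle=(1+o(1))\,Q_p(w),\qquad v\langle w,(L^p)'w\rangle\le-\tfrac p4\langle w,L^pw\rangle . \tag{21}$$

Define $\mathcal E_p=\langle u',L^pu'\rangle+\langle u,(m+L)L^pu\rangle$. Since $Pu=0$, only the explicit dependence on $v$ contributes to its derivative. Therefore

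$$\mathcal E_p'\le\Bigl(-\frac p{4v}+Cv^{-3/2}\Bigr)\mathcal E_p .$$

On $|b|\le R$ we have $V\le Cv_0^{-1/2}$ at $v=v_0$, so $\mathcal E_j(v_0)\le Cv_0^{-j/2}$ for $j\le p$. It follows that

$$\|D^ju\|\le Cv^{-j/8}\qquad(j\le p). \tag{22}$$

For a function $w$ supported in the cone which need not solve (16), the same computation with $p=0$ gives

$$\bigl(\mathcal E_0(w)^{1/2}\bigr)'\le Cv^{-3/2}\mathcal E_0(w)^{1/2}+\|Pw\| . \tag{23}$$

Now let $\mathcal F=\int\rho^2\bigl(|u'|^2+|Du|^2+(m+V)|u|^2\bigr)$. Using $V'\le0$ and $|D\rho|\le Cv^{-1}\rho$, we find

$$\mathcal F'\le Cv^{-3/2}\mathcal F+Cv^{-1}\mathcal F^{1/2}\|\rho Du\| .$$

In the cone $\rho\le Cv^\kappa$, so (22) gives $\|D^p(\rho u)\|\le Cv^{\kappa-p/8}$. Choose $p\ge\max(1,16\kappa)$. Interpolation yields

$$\|D(\rho u)\|\le\|\rho u\|^{1-1/p}\|D^p(\rho u)\|^{1/p}\le Cv^{-1/16}(1+\mathcal F^{1/2}),$$

and the same bound follows for $\|\rho Du\|$. Hence $\mathcal F'\le Cv^{-17/16}(1+\mathcal F)$. So $\mathcal F$ is bounded, which proves (18).

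## 5 Construction of the physical states

### 5.1 Exact solutions with a given profile

Call a smooth function on $\mathfrak b$ *tame* if each of its derivatives is bounded by some exponential of $|b|$. Put $\epsilon=v^{-1/3}$. Since $S'^2=4+\frac43\epsilon^2U_0+\frac19\epsilon^4U_0^2$, conjugation by the phase gives

$$e^{-iS/h}Pe^{iS/h}=\epsilon^4\Bigl(-\frac{4i}{3h}\partial_\epsilon+\mathcal R\Bigr). \tag{24}$$

Here $\mathcal R$ is a polynomial in $\epsilon$, $\epsilon\partial_\epsilon$, $\nabla_i$ and $z_i$. A tame $\phi=\phi^{(0)}$ therefore determines tame functions $\phi^{(j)}$ recursively, such that

$$\chi^{(N)}=e^{iS/h}\sum_{j\le N}\epsilon^j\phi^{(j)}\quad\text{satisfies}\quad|P\chi^{(N)}|\le C\epsilon^{N+4}e^{\kappa_N|b|}.$$

Let $\Omega(u,\chi)=\int(u\chi'-u'\chi)\,d^2b$. For $u\in\mathcal S$ its derivative is $\int uP\chi$. By (18), $\Omega(u,\chi^{(N)})$ converges, and its limit is

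$$\ell_\phi(u)=\lim_{v\to\infty}\int e^{iS/h}\phi\,\Bigl(\frac{2i}hu-u'\Bigr)d^2b . \tag{25}$$

For data at $v_0$ supported in $|b|\le R$, the same estimate gives

$$|\ell_\phi(u)-\Omega(u,\chi^{(N)})(v_0)|\le Cv_0^{-(N+1)/3}[u]_{v_0},\qquad |\ell_\phi(u)|\le C\|\phi/\rho\|\,[u]_{v_0}. \tag{26}$$

By density, the limit (25) exists whenever $\phi/\rho\in L^2$ for some $\kappa$.

The functional $\ell_\phi$ is continuous on the Cauchy data at $v=1$, so it defines distributional Cauchy data there. Equation (16) is a flat wave equation in $\log v$ with a smooth potential, so these data evolve globally. We obtain a unique exact solution $\chi_\phi$, smooth in $v$ with values in distributions, such that

$$\Omega(u,\chi_\phi)=\ell_\phi(u)\qquad\text{for all }u\in\mathcal S .$$

We put $\psi_\phi=v^{-1/2}\chi_\phi$.

To find its asymptotic form, take the data of $u$ at $v_0$ to be $(0,ge^{-iS/h})$ or $(ge^{-iS/h},0)$, with $g\in C_c^\infty$. Each derivative of the phase costs a factor $v_0^{1/3}$, so $[u]_{v_0}$ is bounded uniformly in $v_0$. For tame $\phi$, (26) then shows that $e^{-iS/h}(\chi_\phi-\chi^{(N)})$ and its first $v$-derivative are $O(\epsilon^{N+1})$ as distributions. Equation (24) extends this to all $v$-derivatives. Since $N$ is arbitrary,

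$$v^{1/2}e^{-iS/h}\psi_\phi\sim\phi+\epsilon\phi^{(1)}+\epsilon^2\phi^{(2)}+\cdots \tag{27}$$

holds in the sense of distributions on $\mathfrak b$, and it may be differentiated term by term. For general $\phi\in L^2$, the second bound in (26) and density show that the left side still tends to $\phi$. So $\phi\mapsto\psi_\phi$ is injective.

We will also use a criterion for recognizing these solutions. Suppose that a smooth solution $\chi$ satisfies, for some $\kappa$ and with norms taken over the slices of each cone $\mathcal K_R$,

$$\bigl\|\rho^{-1}(\chi-e^{iS/h}\phi)\bigr\|+\bigl\|\rho^{-1}(\chi'-\tfrac{2i}he^{iS/h}\phi)\bigr\|\to0 . \tag{28}$$

Then $\Omega(u,\chi)=\ell_\phi(u)$ by (18), so $\chi=\chi_\phi$.

### 5.2 The physical inner product

Define

$$H_{Phys}=\{\psi_\phi:\phi\in L^2(\mathfrak b)\},\qquad \langle\psi_\phi,\psi_{\tilde\phi}\rangle=\langle\phi,\tilde\phi\rangle . \tag{29}$$

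We will show that this is the conserved Klein–Gordon product on the outgoing solutions.

Let $u\in\mathcal S$. For a suitable $\kappa$ we have $\|P\Delta u\|\le Cv^{-2/3}(\|\rho u\|+\|\rho\nabla u\|)$. Integration by parts and (18) give $\|\rho\nabla u\|^2\le C(1+\|\Delta u\|)$. Applying (23) to $w=\Delta u$ then yields $\|\Delta u\|=O(v^{2/3})$.

Since $U_0$ is bounded below, $S'\ge1$ for large $v$. Set

$$g_\pm=\tfrac12e^{\mp iS/h}\Bigl(u\mp\frac{ih}{S'}u'\Bigr),\qquad\text{so that}\qquad g_\pm'=\mp\frac{ih}{2S'}e^{\mp iS/h}\Bigl(u''+\frac{S'^2}{h^2}u-\frac{S''}{S'}u'\Bigr).$$

By (16), (18) and the bound on $\Delta u$, we have $\|g_\pm'\|=O(v^{-4/3})$. Thus $g_\pm$ converge in $L^2$ to profiles $\phi_\pm$. Evaluating the conserved pairings as $v\to\infty$ gives, for $u,\tilde u\in\mathcal S$,

$$u=\chi_{\phi_+}+\overline{\chi_{\bar\phi_-}},\qquad \frac h{4i}\int(\bar u\tilde u'-\bar u'\tilde u)\,d^2b=\langle\phi_+,\tilde\phi_+\rangle-\langle\phi_-,\tilde\phi_-\rangle . \tag{30}$$

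The pairs $(\phi_+,\phi_-)$ are dense in $L^2\oplus L^2$. Indeed, for $\phi\in C_c^\infty$ let $u$ have the Cauchy data of $\chi^{(0)}$ at $v=v_0$. By (23) its profiles are within $O(v_0^{-1/3})$ of $(\phi,0)$. Complex conjugation supplies the pairs $(0,\phi)$.

Hence $H_{Phys}$ is the outgoing half of the completion of $\mathcal S$, and the other half is its complex conjugate. This proves the first result.

### 5.3 Action of the Weyl curvature operators

Conjugation by $v^{-1/2}e^{iS/h}$ sends $\hat a_i$ to

$$\Gamma_i+i(x_i+k_i)+\delta_i,\qquad \delta_i=hE_i^{-1}\bigl(\vartheta_i-\tfrac14\bigr).$$

The quantities $x,\Gamma,k,\delta$ have orders $\epsilon^{-1},1,\epsilon,\epsilon^2$, where we count $v\partial_v$ and $\nabla$ as order one. In $\hat W_1$ the terms of order $\epsilon^{-2}$ cancel because $E_1=x_2x_3$, and those of order $\epsilon^{-1}$ cancel because $Mx=0$. What remains is

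$$B_1(\Gamma)-(Jk)_1+i(Mk)_1+i(x_2\delta_3+\delta_2x_3)+O(\epsilon^2).$$

We have $x_2\delta_3+\delta_2x_3=hx_1^{-1}(\vartheta_2+\vartheta_3)=hx_1^{-1}(v\partial_v+\nabla_1)$. By (17), the conjugate of $\hat W_1$ is therefore $ix_1^{-1}(\Pi_1+hv\partial_v)+O(\epsilon^2)$. Multiplying by $-\hat a_1$ and using (27), we obtain for every tame $\phi$

$$\lim_{v\to\infty}v^{1/2}e^{-iS/h}\,\hat\Pi_i\psi_\phi=\Pi_i\phi . \tag{31}$$

The operators (4) are thus the Weyl operators at infinite volume. They act on solutions through their profiles, and so are Dirac observables. On $H_{Phys}$ we give them their maximal domains.

If no $n_i$ is negative then $F\le2$, so every $\phi_s$ is tame. Hence

$$\psi_{\alpha,\beta}=\psi_{\phi_s}$$

is an exact solution, and an eigenstate of (31), for every $(\alpha,\beta)\in\mathbb C^2$. This is the second result. The third follows from (29) and section 2.

For $n=0$, the criterion (28) identifies $\psi_{\alpha,\beta}$ with a multiple of $e^{s\cdot b}H^{(1)}_\nu(2v/h)$, where $\nu=\frac23\sqrt{\alpha^2-\alpha\beta+\beta^2}$. None of these flat states is normalizable.

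## 6 The Kodama state

Take $n=(1,1,1)$. The Kodama state is $e^{I(a)/h}$. Its transform to the triad representation is a contour integral of $e^{G/h}$, where $G=a\cdot E+I(a)-\Phi$. The Gaussian integrals over $a_1$ and $a_2$ leave the one-dimensional integral of [7], with $t=a_3$:

$$\psi_K=\int_{\mathcal C}\frac{e^{f/h}\,dt}{\sqrt{1-t^2}},\qquad f=x_+^2\,g(1-t)+x_-^2\,g(1+t)-\tfrac12(t^2+x_3^2). \tag{32}$$

Here $x_\pm=\frac12(x_1\pm x_2)$ and $g(r)=x_3^2/r-r$. We choose $\mathcal C$ to run from $1$ to $1+x_3$ along the real axis, then along a quarter circle centred at $1$ to $1+ix_3$, and then horizontally to $-\infty+ix_3$. The square root is holomorphic in the upper half-plane.

The operators $\hat W_1\pm\hat W_2$ annihilate the integrand, and $\hat W_3$ turns it into a total $t$-derivative. The bounds below show that there are no boundary terms, so $\hat W_i\psi_K=0$. We will prove that $\psi_K$ is a nonzero multiple of $\psi_{0,0}$ by verifying (28).

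First we bound the integrand. Use $x_+^2-x_-^2=x_1x_2$ and $\operatorname{Re}g(r)=(x_3^2/|r|^2-1)\operatorname{Re}r$, and put $\xi=\operatorname{Re}t$.

- On the real segment, $g$ is odd and decreases on $r>0$. Hence $f\le-x_1x_2\,g(t-1)\le0$.
- On the arc, $|1-t|=x_3\le|1+t|$. Hence $\operatorname{Re}f\le-\xi^2/2$.
- On the half-line, let $\gamma(r)=r^3/(r^2+x_3^2)$, which is odd and increasing. Then
$$\operatorname{Re}f=-x_+^2\gamma(1-\xi)-x_-^2\gamma(1+\xi)-\tfrac12\xi^2\le-x_1x_2\,\gamma(1-\xi)-\tfrac12\xi^2 .$$

In any cone, all $x_i^{\pm1}$ are bounded by powers of $v$. The first bound also controls the pole of $\partial_vf$ at $t=1$. Therefore $\chi_K=v^{1/2}\psi_K$ and $\chi_K'$ are bounded by a power of $v$ in each cone.

Next consider the region $|b|\le\lambda\log v$, with $\lambda>0$ small. By the bounds above, the ends of $\mathcal C$ with $1<t\le1+x_3/2$ and with $\xi\le-x_3$ contribute $O(e^{-cv})$. Between them put $t=x_3\zeta$. Then

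$$f/v=\zeta-\zeta^{-1}+o(1)$$

uniformly on compact subsets of $\zeta\ne0$.

Deform this part of the contour into the polygon through $\zeta=\frac12+\frac i2$ and $\zeta=-1+2i$, ending at $\zeta=-1+i$. On it $\operatorname{Re}(\zeta-\zeta^{-1})<0$, except at the nondegenerate saddle $\zeta=i$. At that point $\partial_vf=\frac23\zeta-\frac43\zeta^{-1}+o(1)=2i+o(1)$. The saddle point method gives, uniformly in the region,

$$\chi_K=(C_0+o(1))\,e^{f_*/h},\qquad \chi_K'=\bigl(\tfrac{2i}h+o(1)\bigr)\chi_K,\qquad C_0\neq0 . \tag{33}$$

Here $f_*$ is the value of $f$ at its critical point near $\zeta=i$. It is also the corresponding critical value of $G$.

To compute $f_*$, let $K=x+k$ and $a^0=\Gamma+iK$. The following orders hold up to factors $e^{C|b|}\le v^{C\lambda}$. By (17), the gradient of $G$ at $a^0$ is $O(\epsilon)$. The Hessian is $iJ+O(1)$, and its inverse is $O(\epsilon)$. So there is a critical point within $O(\epsilon^2)$ of $a^0$, and $f_*=G(a^0)+O(\epsilon^3)$. Using $\Gamma\cdot E=\Phi$ and $Mx=0$,

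$$G(a^0)=Y-\tfrac12k\cdot Mk+i\bigl(K\cdot E-K_1K_2K_3+K\cdot B(\Gamma)\bigr)=Y+iS+O(\epsilon).$$

Since $e^{Y/h}$ is bounded, the differences in (28), with $\phi=C_0\phi_0$, tend to zero uniformly for $|b|\le\lambda\log v$. In the rest of the cone they grow at most polynomially, which the weight $\rho^{-1}$ overcomes for large $\kappa$. Therefore

$$\psi_K=C_0\,\psi_{0,0},\qquad \|\psi_K\|^2=|C_0|^2Z(0)<\infty . \tag{34}$$

This proves the fourth result.

## 7 Physical interpretation

The eigenvalues of the inverse CDJ matrix of [1] are $B_i/E_i=-1+w_i$, where $w_i=W_i/E_i$ are the eigenvalues of the self-dual Weyl tensor. On the outgoing branch $a_i\sim ix_i$, so the limit of $vw_i$ is represented by

$$i\Pi_i=ih\nabla_i-i(\nabla_iY).$$

The first term is self-adjoint and gives the electric part of the Weyl curvature at infinity. The second gives the magnetic part, which is the Cotton tensor of the conformal metric there.

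In the state with $s=\sigma+i\eta/h$, the eigenvalues are $-\eta_i+ih\sigma_i$. The Petrov type at infinity is O when $\alpha=\beta=0$. It is D when exactly one of $\alpha$, $\beta$, $\alpha-\beta$ vanishes, and I otherwise.

Conditions (1) and (2) leave the electric eigenvalues arbitrary but confine the magnetic ones to a range of order $h$. For type IX, (10) shows that the normalizable states concentrate on data with a round sphere at infinity and any prescribed electric eigenvalues.

The triangle (1) has a geometric origin. The Chern–Simons weight suppresses all large anisotropies except along the three channels of the Mixmaster potential, whose width shrinks like $e^{-3r}$. Each channel gives one side of the triangle. This is why the triangle does not depend on $\hbar$ or $\Lambda$.

## 8 Summary and discussion

We have extended the coherent states of [1] to exact solutions of the constraint with homogeneous spatial curvature, and have classified their normalizability in every diagonal class A model. The inner product comes from the conserved current of the constraint. In it the flat states have infinite norm. With curvature of type VII$_0$ or IX, an open set of labels gives a normalizable and overcomplete family. For type IX this family contains the Kodama state, and the oscillator structure appears through the limits (10) and (11).

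The results concern the diagonal models in the ordering (14). Imposing the kinematic constraints after quantization changes both the operator and the measure [14], so it may change the triangles. Our states are constructed in the triad representation. We have not constructed their holomorphic connection wavefunctions for $n\ne0$ and $s\ne0$.

As in [1], the cells in (11) are uncoupled, so that limit does not include spatial gradients. We make no claim about inhomogeneous gravitons. For these the Chern–Simons weight has the wrong sign for one helicity [4, 5], and other inner products and contours are under study [6, 10].
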